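# Second order target problems under the Wiener measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the second order stochastic target problem under the Wiener measure alone, for path-dependent data and for generators that need not be convex. The gamma of the control is only required to be bounded and measurable. The value is governed by a fully nonlinear parabolic equation with an *effective generator*, defined by a cell problem. In the convex case we give a variational formula for this generator and a dual formula for the value. In dimension one, or when the gamma is a semimartingale with bounded coefficients, the dual is that of Soner, Touzi and Zhang. In higher dimensions it is in general a different problem. In particular, from dimension three on, the known price under gamma constraints can be too high once the technical restrictions on the gamma are dropped.

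## 1. Introduction

A fully nonlinear parabolic equation can be represented probabilistically in two ways. One may keep a single reference measure and treat the Hessian as a control, as in the work on gamma constraints [19, 8], second order BSDEs [10] and second order target problems [21]. Or one may let the volatility range over mutually singular measures [13, 17, 22]. The second theory is by now very general; see [18]. This paper concerns the first.

Let $B$ be a $d$-dimensional Brownian motion. A semimartingale $Z$ with $d\langle Z,B\rangle_t=\Gamma_t\,dt$ controls the process
$$
Y^{y,Z}_t=y+\int_0^tZ_s\circ dB_s-\int_0^tH_s(\Gamma_s)\,ds ,\tag{1.1}
$$
and the target problem is
$$
\mathcal V(\xi)=\inf\{y:\ Y_1^{y,Z}\ge\xi\ \text{ a.s. for some admissible }Z\}.\tag{1.2}
$$
In the Markov case, the results of [8, 21] identify the value with the solution of
$$
\partial_tu+\hat H(\nabla^2u)=0,\qquad \hat H(M):=\inf_{\gamma\ge M}H(\gamma),\tag{1.3}
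$$
provided that $\Gamma$ is itself an Itô process with suitably bounded coefficients. For convex $H$ this is a Bellman equation, which suggests that (1.2) is dual to a problem of volatility control. Soner, Touzi and Zhang [22] proved such a duality for path-dependent data, but for a different primal problem. Their target must be reached under a family of singular measures, and $Z$ need not be a semimartingale.

Two questions remained for (1.2) itself. Does the duality hold outside the Markov setting? And is the regularity of $\Gamma$ needed? That regularity enters through a small-time theorem for double stochastic integrals, whose validity under weaker assumptions was left open in [9, Section 3].

The following example shows that the second question is not a technicality. Let $d\ge3$, $c=\sqrt{d-1}$ and $\Pi(x)=xx^{\rm T}/|x|^2$, and solve
$$
dD_t=\big(I+(c-1)\Pi(D_t)\big)dB_t,\qquad D_0\neq0 .
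$$
Then $d|D|^2=2c\,D\cdot dB+2c^2dt$. So $|D|/c$ is a two-dimensional Bessel process and never vanishes. The control $Z=D-B$ has a bounded, continuous and nonnegative gamma, and
$$
\int_0^1Z\cdot dB\ \ge\ -\frac12|B_1|^2+\frac d2-\sqrt{d-1}-\frac{|D_0|^2}{2c}.
$$
Under the constraint $\Gamma\ge0$, the claim $-\frac12|B_1|^2$ is therefore superhedged at a strictly negative price, whereas (1.3) gives the price $0$.

We answer both questions.

- With bounded measurable gammas, the value is governed by the effective generator $\bar H(M):=\mathcal V(\frac12B_1^{\rm T}MB_1)$. This holds for path-dependent data and without convexity.
- If $d=1$, then $\bar H=\hat H$. The same is true in every dimension if only regular gammas are allowed. In these cases the dual problem of [22] is the dual of the original problem.
- For convex $H$, the generator $\bar H$ is given by a min–max formula over convex homogeneous functions, and (1.2) is dual to volatility control with the conjugate of $\bar H$ as running cost. For $d\ge2$, in general $\bar H\ne\hat H$.

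Among later works on (1.2), the papers [7, 5, 4] treat one-dimensional Markov models of liquidity and market impact. Bouchard and Tan [6] build perfect hedges of path-dependent claims from dual optimizers in dimension one. The paper [15] gives existence and an abstract duality under delta and gamma constraints. A dependence on the dimension of a related kind appears in the discrete-time scaling limit of [3].

Several of our tools are borrowed. The definition of $\bar H$ imitates Dacorogna's formula for the quasiconvex envelope [12]. The passage from a monotone semigroup to a viscosity solution follows [1], and the smoothing of convex inequalities follows Krylov [16]. The diffusion in the example is the radial one of Gilbarg and Serrin [14]. The main new step is a blow-up at the states where the hedger is closest to failing. Combined with a viability argument in the spirit of [20], it replaces the small-time analysis of [9].

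Unlike [21, 22], we do not let $H$ depend on $(Y,Z)$. Generators with an upper gamma bound or with superlinear growth are covered in the convex case, for claims $g(B_1)$.

Sections 2 and 3 contain the definitions, and Section 4 the main results with examples. The cell problem is analyzed in Section 5 and the duality is proved in Section 6. Section 7 treats convex generators of arbitrary growth.

## 2. The setup

Let $B$ be the canonical process on the space of continuous $\mathbb R^d$-valued paths on $[0,\infty)$ starting at $0$. We use the Wiener measure $\mathbb P_0$ and the augmented filtration $(\mathcal F_t)$. We write $\|\omega\|=\sup_{t\le1}|\omega_t|$. The symmetric matrices are denoted by $\mathbb S^d$, with the operator norm and with $a:\gamma=\operatorname{tr}(a\gamma)$.

For an adapted càdlàg process $\Phi$ of finite variation, with continuous part $\Phi^c$, let
$$
V_t(\Phi)=\int_0^t|d\Phi^c_s|+\sum_{0<s\le t}|\Delta\Phi_s|\wedge1 .
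$$

**Definition 2.1.** A *control* is a process $Z_t=\Phi_t+\int_0^t\Gamma_s\,dB_s$, $t\le 1$, where $\Gamma$ is bounded, progressively measurable and $\mathbb S^d$-valued, $\mathbb E\sup_t|\Phi_t|^2<\infty$, and $V_1(\Phi)$ is bounded by a constant. The control is *regular* if in addition $\Gamma_t=\Psi_t+\int_0^tb_s\cdot dB_s$ with $b$ and $V_1(\Psi)$ bounded.

The bounds may depend on the control. Thus $\Phi$ may contain a bounded drift and a bounded number of square integrable jumps. Some bound on $\Phi$ is necessary, because finite variation integrands approximate any stochastic integral, and the role of $\Gamma$ then disappears [2, 7]. Regular controls are modelled on the classes used in [8, 10, 21].

Both classes are vector spaces. They are stable under Brownian scaling, under switching among finitely many controls at a stopping time, and under conditioning on $\mathcal F_s$ followed by the usual shift of paths.

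## 3. Second order target problem and effective generator

### 3.1. Definitions and assumptions

The generator $H_t(\omega,\gamma)$ takes values in $(-\infty,\infty]$ and is always lower semicontinuous in $\gamma$. A control is *admissible* if $H_t(\Gamma_t)$ is bounded. Equation (1.1) then means
$$
Y_t^{y,Z}=y+\int_0^tZ_s\cdot dB_s+\int_0^t\Big(\tfrac12\operatorname{tr}\Gamma_s-H_s(\Gamma_s)\Big)ds .
$$
We define $\mathcal V$ by (1.2), and $\mathcal V^{\rm reg}$ in the same way with regular controls.

**Assumption 3.1.** We have $H_0(0,0)<\infty$. There are a constant $L$ and a bounded modulus of continuity $\varpi$ such that, for all $\beta\ge0$,
$$
H_t(\omega,\gamma+\beta)\le H_s(\omega',\gamma)+\tfrac L2\operatorname{tr}\beta+\varpi\big(|t-s|+\|\omega_{\cdot\wedge t}-\omega'_{\cdot\wedge s}\|\big).
$$
The claim $\xi$ is bounded, and $|\xi(\omega)-\xi(\omega')|\le\varpi(\|\omega-\omega'\|)$.

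The condition in $\gamma$ is one-sided. It allows every Lipschitz generator, monotone or not, as well as lower gamma constraints.

### 3.2. The effective generator

For $H$ independent of $(t,\omega)$, define $\hat H$ by (1.3) and set
$$
\bar H(M):=\mathcal V\big(\tfrac12B_1^{\rm T}MB_1\big).
$$
For general $H$, these operations are applied to $H_t(\omega,\cdot)$ with $(t,\omega)$ frozen.

For $A,P\in\mathbb S^d$ with $P>0$, let
$$
Q(A,P):=\tfrac12\operatorname{tr}(AP^{-1}A)-\tfrac12\operatorname{tr}A
=\sup_{X\in\mathbb R^{d\times d}}\Big\{\operatorname{tr}(X^{\rm T}A)-\tfrac12\operatorname{tr}(X^{\rm T}PX)\Big\}-\tfrac12\operatorname{tr}A .
$$
The function $Q$ is jointly convex and positively homogeneous, hence subadditive. It is nonincreasing in $P$, and $Q(P,P)=0$.

**Definition 3.2.** A *corrector* is a pair of smooth maps $\phi:\mathbb R^d\setminus\{0\}\to\mathbb R$ and $A:\mathbb R^d\setminus\{0\}\to\mathbb S^d$, positively homogeneous of degrees $2$ and $0$, such that
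$$
\nabla^2\phi(m)>0,\qquad A(m)m=\nabla\phi(m).
$$
Its *cost* at $M$ is the supremum in
$$
\Lambda(M):=\inf_{(\phi,A)}\ \sup_{|m|=1}\Big\{H\big(M+A(m)\big)+Q\big(A(m),\nabla^2\phi(m)\big)\Big\}.\tag{3.1}
$$

Constant fields $A>0$ have $Q=0$ and correspond to (1.3). When $d\ge2$, the constraint leaves $A(m)$ free on $m^\perp$. This freedom is the source of the new effect.

### 3.3. Dual formulation

Let $H^*_t(\omega,a)=\sup_\gamma\{\frac12a:\gamma-H_t(\omega,\gamma)\}$. For a progressively measurable $a\ge0$ with $\int_0^1|a_t|dt<\infty$, put $X^a=\int_0^\cdot a_t^{1/2}dB_t$. Define
$$
v_H(\xi):=\sup_a\ \mathbb E\Big[\xi(X^a)-\int_0^1H_t^*(X^a,a_t)\,dt\Big].
$$
This is the dual problem of [22] for our generators, with degenerate $a$ allowed. Since $H^*=\hat H^*$ on $\{a\ge0\}$, we have $v_H=v_{\hat H}$.

Without convexity we use the equation itself. Let $H^\circ_t(\omega,M)$ be finite, nondecreasing and Lipschitz in $M$, and uniformly continuous in $\omega$. Recall that
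$$
\partial_tu+H^\circ(\nabla^2u)=0\tag{3.2}
$$
with frozen $(t,\omega)$ has a unique bounded uniformly continuous viscosity solution for terminal data in that class; see [11] and [17, Appendix C].

Let $t_i=i/n$, and let $\omega^n$ be the linear interpolation of $x_i=\omega_{t_i}$. Set $u_n(x_1,\dots,x_n)=\xi(\omega^n)$. Going backward, let $u_i(x_1,\dots,x_i)$ be the value at $(t_i,x_i)$ of the solution of (3.2) on $[t_i,t_{i+1}]$, with generator $H^\circ_{t_i}(\omega^n,\cdot)$ and terminal condition $u_{i+1}(x_1,\dots,x_i,\cdot)$. We write $\mathcal E_n^{H^\circ}(\xi):=u_0$.

## 4. The main results

### 4.1. The cell problem and the duality result

**Theorem 4.1.** *Let $H:\mathbb S^d\to(-\infty,\infty]$ be lower semicontinuous.*

1. *For every $M$, $\mathcal V^{\rm reg}(\frac12B_1^{\rm T}MB_1)=\hat H(M)$.*
2. *We have $\bar H\le\min(\hat H,\Lambda)$. If $d=1$, then $\bar H=\hat H$.*
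3. *If $H$ is convex and satisfies Assumption 3.1, then $\bar H=\Lambda$.*

**Theorem 4.2.** *Let Assumption 3.1 hold, and let $(\mathcal V^\circ,H^\circ)$ be either $(\mathcal V,\bar H)$ or $(\mathcal V^{\rm reg},\hat H)$. Either $H^\circ\equiv-\infty$ and $\mathcal V^\circ(\xi)=-\infty$, or $H^\circ$ is finite, nondecreasing and Lipschitz in $M$. In the second case:*

1. *$\mathcal V^\circ(\xi)=\lim_n\mathcal E_n^{H^\circ}(\xi)$. If $H$ does not depend on $(t,\omega)$ and $\xi=g(B_1)$, then $\mathcal V^\circ(\xi)=u(0,0)$, where $u$ solves (3.2) with $u(1,\cdot)=g$.*
2. *If $H^\circ$ is convex in $M$, then $\mathcal V^\circ(\xi)=v_{H^\circ}(\xi)$.*

If $H$ is convex, so are $\hat H$ and $\bar H$, because controls can be averaged. We therefore obtain the following.

**Corollary 4.3.** *Let Assumption 3.1 hold and let $H$ be convex in $\gamma$. Then*
$$
\mathcal V(\xi)=v_\Lambda(\xi),\qquad \mathcal V^{\rm reg}(\xi)=v_H(\xi).
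$$
*If $d=1$, these values are equal. If $H$ does not depend on $(t,\omega)$, they are equal for all $\xi$ if and only if $\Lambda=\hat H$.*

The last assertion follows from Brownian scaling and the expansion (6.3) below.

### 4.2. Examples

Let $d\ge2$, and let $H$ be convex and invariant under conjugation by orthogonal matrices. At $M=\mu I$, averaging a corrector over the orthogonal group does not increase its cost. The average has the form $\phi=\frac c2|m|^2$, $A=c\Pi+\theta(I-\Pi)$, where $\Pi=\Pi(m)$. Hence
$$
\Lambda(\mu I)=\inf_{c>0,\ \theta\in\mathbb R}\Big\{H\big(\mu I+c\Pi+\theta(I-\Pi)\big)+\frac{d-1}2\Big(\frac{\theta^2}c-\theta\Big)\Big\}.\tag{4.1}
$$

**Example 1 (Gamma constraints).** Let $H(\gamma)=\frac12\operatorname{tr}\gamma$ if $-\underline\Gamma I\le\gamma\le\overline\Gamma I$, and $H=\infty$ otherwise. Take $M=-(\underline\Gamma+s)I$ with $s>0$ and $s(\sqrt{d-1}-1)\le\underline\Gamma+\overline\Gamma$. In (4.1) we need $c,\theta\ge s$, and the minimum is attained at $\theta=s$, $c=s\sqrt{d-1}$. Thus
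$$
\bar H(M)=\tfrac12\operatorname{tr}M+s\sqrt{d-1},\qquad \hat H(M)=\tfrac12\operatorname{tr}M+\tfrac{sd}2 .
$$
For the first identity, the upper bound is Theorem 4.1(2), and the lower bound is Theorem 4.1(3) applied with $\overline\Gamma=\infty$. The two prices differ whenever $d\ge3$.

**Example 2 (Uncertain volatility).** Let $G(\gamma)=\frac12(\bar a\operatorname{tr}\gamma^+-\underline a\operatorname{tr}\gamma^-)$ with $0\le\underline a\le1\le\bar a$. By Corollary 4.3, $\mathcal V^{\rm reg}$ is Peng's $G$-expectation.

Take $\mu=1$ in (4.1). The expression decreases in $\theta$ for $\theta\le-1$, and is at least $d\bar a/2$ for $\theta\ge0$. For $\theta=-s\in[-1,0)$, its minimum over $c$ is
$$
\tfrac12d\bar a+\tfrac s2\Big(2\sqrt{\bar a(d-1)}-(d-1)(\bar a-1)\Big).
$$
Therefore
$$
\bar G(I)=\tfrac12\min\Big\{d\bar a,\ \big(\sqrt{\bar a}+\sqrt{d-1}\big)^2\Big\}.
$$
So $\mathcal V$ is not the $G$-expectation once $(d-1)(\bar a-1)^2>4\bar a$. This already happens for $d=2$.

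## 5. The cell problem

In this section $H$ is lower semicontinuous and independent of $(t,\omega)$, and $M$ is fixed. For a control $Z$, put $D=Z-MB$ and $A_t=\Gamma_t-M$. Then $Y_t^{y,Z}-\frac12B_t^{\rm T}MB_t=y+R_t$, where
$$
R_t=\int_0^tD_s\cdot dB_s+\int_0^t\Big(\tfrac12\operatorname{tr}A_s-H(M+A_s)\Big)ds .
$$

### 5.1. From a corrector to a hedge

**Proposition 5.1.** *Suppose that a corrector has cost at most $\lambda<\infty$ at $M$, and let $\varepsilon>0$. There is a process $D=\int_0^\cdot A_s\,dB_s$, with $A_s$ in the range of the corrector, such that $R_t+\lambda t\ge-\varepsilon$ for all $t\ge0$.*

*Proof.* The Legendre transform $w$ of $\phi$ is nonnegative, homogeneous of degree $2$ and smooth away from $0$. With $m=\nabla w(D)$, we have $D=\nabla\phi(m)$ and $\nabla^2w(D)=\nabla^2\phi(m)^{-1}$.

While $D\ne0$, use the feedback $A_t=A(\nabla w(D_t))$. It is bounded and locally Lipschitz, so the equation for $D$ has a strong solution until $D$ hits $0$. Since $A_t\nabla w(D_t)=D_t$, the process $W_t=R_t+\lambda t-w(D_t)$ has no martingale part, and
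$$
dW_t=\big[\lambda-H(M+A_t)-Q(A_t,\nabla^2\phi(m_t))\big]dt\ge0 .
$$

It remains to restart from $0$. Fix a value $A^0$ of the field $A$. It is nonzero because $m^{\rm T}A(m)m=2\phi(m)>0$. Let $\delta_k=\delta/k$ with $\delta\le1$, and let $\sigma_1=0$. From time $\sigma_k$, use $A^0$ until
$$
\sigma_k'=(\sigma_k+\delta_k^2)\wedge\inf\{t\ge\sigma_k:|B_t-B_{\sigma_k}|=\delta_k\}.
$$
Then use the feedback until the next zero $\sigma_{k+1}$ of $D$. On $[\sigma_k,\sigma_k']$, the process $W$ is a quadratic form in $B_t-B_{\sigma_k}$ plus an affine function of time, so it moves by at most $C\delta_k^2$. Hence $R_t+\lambda t\ge W_t\ge-C\delta^2\sum k^{-2}$ before $\lim_k\sigma_k$.

Set $A_t=0$ after $\lim_k\sigma_k$. Then $|D|$ is a submartingale, and for every $T$ the strong Markov property and scaling give
$$
\mathbb E|D_{T+1}|\ge\sum_k\mathbb E\big[|D_{\sigma_k'\wedge(T+1)}|-|D_{\sigma_k\wedge(T+1)}|\big]\ge c\sum_k\delta_k\,\mathbb P_0(\sigma_k\le T),
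$$
with $c>0$. Since $\sum\delta_k=\infty$, it follows that $\sigma_k\to\infty$ a.s. Taking $\delta$ small completes the proof. ∎

### 5.2. From a hedge to a corrector

**Proposition 5.2.** *Suppose that an admissible control satisfies $\lambda_0+R_1\ge0$ a.s., and let $\lambda>\lambda_0$. There are a compact set $\mathcal K\subset\mathbb S^d$ and a convex function $\phi:\mathbb R^d\to[0,\infty)$, positively homogeneous of degree $2$, with the following property. Whenever $P>0$ and*
$$
\phi(m')\le\phi(m)+p\cdot(m'-m)+\tfrac12(m'-m)^{\rm T}P(m'-m)\quad\text{for $m'$ near $m$},\tag{5.1}
$$
*there is $A\in\mathcal K$ with*
$$
Am=p,\qquad H(M+A)+Q(A,P)\le\lambda .\tag{5.2}
$$
*If the control is regular, $\mathcal K$ can be taken to be a single point.*

*Proof.* **Step 1. We charge the hedger for the variation used.** Let $V=V(\Phi)$, or $V=V(\Phi)+V(\Psi)$ in the regular case. Let $N\ge1$ bound $|A|$, $V_1$, the drift of $R$ and, in the regular case, $|b|$. Taking conditional expectations in $R_1\ge-\lambda_0$ gives $R_t\ge-\lambda_0-N$.

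Choose $\eta\in(0,1)$ with $\eta(N+1)<\lambda-\lambda_0$. Let $r$ be the largest constant such that, almost surely,
$$
\rho_t:=R_t+\lambda t-\eta V_t-r\ge0\qquad\text{for all }t\le1 .
$$
Then $r\le0$, so $\rho_1>\eta$. The only jumps of $\rho$ are $-\eta\Delta V$.

Let $\Sigma$ be the closure of the union, over $t<1$, of the supports of the laws of $(D_t,\rho_t)$. In the regular case we add $A_t$ as a third coordinate. By right continuity, the process a.s. lies in $\Sigma$ for all $t<1$. By the choice of $r$, the set $\Sigma$ has points with $\rho$ arbitrarily small.

**Step 2. We show that**
$$
|D|^2\le2N\rho\quad\text{at all points of $\Sigma$ with }\rho<\eta^2/2 .\tag{5.3}
$$
Fix $t<1$ and condition on $\mathcal F_t$, with $\rho_t<\eta^2/2$ and $\ell:=|D_t|>0$. Put $e=D_t/\ell$ and $s_0=\min(\ell/N,\eta)$. Let $\mathbb P_\kappa$ be the equivalent measure under which $B$ has drift $-\kappa e$ on $[t,t+s_0/\kappa]$.

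Let $\tau$ be the first time after $t$ at which $\rho\ge\eta/2$. Since $\rho\ge0$, the jumps of $V$ on $(t,\tau]$ are at most $1/2$. So $V$ dominates the variation of $\Phi$ there. For $u=t+s/\kappa\le\tau$ with $s\le s_0$, we obtain
$$
e\cdot D_u\ge\ell-Ns-(V_u-V_t)-o(1),
$$
and consequently
$$
\rho_u\le\rho_t-\ell s+\tfrac N2s^2+(s-\eta)(V_u-V_t)+o(1)\le\rho_t-\tfrac12\ell s+o(1).
$$
The terms $o(1)$ come from integrals over a time interval of length $s_0/\kappa$ against time or against the $\mathbb P_\kappa$-Brownian motion. They tend to $0$ in $\mathbb P_\kappa$-probability as $\kappa\to\infty$, uniformly in $u$.

Hence $\tau>t+s_0/\kappa$ with probability tending to one, and $\rho\ge0$ forces $\rho_t\ge\ell s_0/2$. If $\ell\ge N\eta$, this contradicts $\rho_t<\eta^2/2$. So $s_0=\ell/N$, which proves (5.3).

**Step 3. We blow up at $\rho=0$.** By Steps 1 and 2, $(0,0)\in\Sigma$. In the regular case, $(0,0,A_*)\in\Sigma$ for some $A_*$, and we take $\mathcal K=\{A_*\}$. Otherwise we take $\mathcal K=\{|A|\le N\}$.

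Let $\mathcal S$ be the set of limits of $(D_k/\varepsilon_k,\rho_k/\varepsilon_k^2)$, where $\varepsilon_k\to0$ and $(D_k,\rho_k)\in\Sigma$. In the regular case we also require the third coordinate to tend to $A_*$. The set $\mathcal S$ is closed, contains $(0,0)$, and is invariant under $(D,\rho)\mapsto(sD,s^2\rho)$ for $s>0$. By (5.3), it lies in $\{|D|^2\le2N\rho\}$. Therefore
$$
\phi(m):=\max_{(D,\rho)\in\mathcal S}(m\cdot D-\rho)
$$
is finite, convex, nonnegative and homogeneous of degree $2$.

Assume (5.1). The first coordinate of a maximizer at $m$ is a subgradient of $\phi$, so the maximizer has the form $(p,\bar\rho)$. Set
$$
q(D)=m\cdot D-\phi(m)+\tfrac12(D-p)^{\rm T}P^{-1}(D-p),
$$
so that $q(p)=\bar\rho$. On $\mathcal S$ we have $\rho\ge m'\cdot D-\phi(m')$ for every $m'$. Choosing $m'=m+P^{-1}(D-p)$ and using (5.1), we get, for small $\delta>0$,
$$
\rho\ge q(D)\qquad\text{if }(D,\rho)\in\mathcal S,\ |D-p|\le2\delta .\tag{5.4}
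$$

**Step 4. We prove (5.2).** The volatility and the time drift of $\rho-q(D)$ are
$$
\sigma(D,A)=D-A\nabla q(D),\qquad \mu(A)=\lambda-H(M+A)-Q(A,P).
$$
Suppose that (5.2) fails. Then no $A\in\mathcal K$ has both $\sigma(p,A)=0$ and $\mu(A)\ge0$. Since $\mu$ is upper semicontinuous and $\mathcal K$ is compact, we can decrease $\delta$ and find $\kappa,c>0$ such that
$$
\mu(A)-\tfrac\kappa2|\sigma(D,A)|^2\le-c\qquad\text{if }|D-p|\le2\delta,\ \operatorname{dist}(A,\mathcal K)\le\delta .\tag{5.5}
$$

Since $(p,\bar\rho)\in\mathcal S$, there are $\varepsilon_k\to0$, times $t_k<1$ and events $E_k\in\mathcal F_{t_k}$ of positive probability on which $(D_{t_k}/\varepsilon_k,\rho_{t_k}/\varepsilon_k^2)$ is within $1/k$ of $(p,\bar\rho)$. In the regular case, also $|A_{t_k}-A_*|\le1/k$ on $E_k$. We work conditionally on $E_k$. With $u=t_k+\varepsilon_k^2s$, set
$$
D^k_s=\frac{D_u}{\varepsilon_k},\qquad\rho^k_s=\frac{\rho_u}{\varepsilon_k^2},\qquad V^k_s=\frac{V_u-V_{t_k}}{\varepsilon_k^2},\qquad W^k_s=\rho^k_s-q(D^k_s).
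$$
Let $\theta_k$ be the first $s$ at which $s=1$, or $|D^k_s-p|\ge\delta$, or $\rho^k_s\ge\bar\rho+1$, or, in the regular case, $|A_u-A_{t_k}|\ge\sqrt{\varepsilon_k}$. Because $\rho_1>\eta$, we have $t_k+\varepsilon_k^2\theta_k<1$ for large $k$.

Since $\rho\ge0$, the jumps of $V^k$ on $[0,\theta_k]$ are at most $(\bar\rho+1)/\eta$. So the truncation in $V$ is inactive there. The finite variation part of $D^k$ is dominated by $\varepsilon_kV^k$ and, in the regular case, that of $A$ by $\varepsilon_k^2V^k$. In particular $|D^k-p|\le2\delta$ up to and including $\theta_k$, and in the regular case $A$ is uniformly close to $A_*$. The definition of $\mathcal S$, (5.4) and compactness now give
$$
W^k_0=o(1),\qquad -o(1)\le W^k\le C\quad\text{on }[0,\theta_k],
$$
with deterministic errors.

Apart from its time drift, the finite variation part of $dW^k$, jumps included, is at most $(-\eta+C\varepsilon_k)\,dV^k$. Applying Itô's formula to $1-e^{-\kappa W^k}$ and using (5.5), we find
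$$
\mathbb E\big[\theta_k+V^k_{\theta_k}\,\big|\,E_k\big]\to0 .
$$
The martingale parts of $D^k$, $\rho^k$ and, in the regular case, $A_u/\varepsilon_k$ have bounded coefficients, and $\rho^k$ has bounded time drift. So the increments of $D^k$, $\rho^k$ and $A_u/\sqrt{\varepsilon_k}$ over $[0,\theta_k]$ tend to $0$ in probability, as does $\theta_k$. This contradicts the definition of $\theta_k$. ∎

### 5.3. Proof of Theorem 4.1

If $\gamma\ge M$, the regular control $Z=\gamma B$ superhedges $\frac12B_1^{\rm T}MB_1$ from the capital $H(\gamma)$. Together with Proposition 5.1, this gives all the upper bounds.

For the lower bounds, let $\lambda$ exceed the value in question, and take $\phi$ and $\mathcal K$ from Proposition 5.2. By Alexandrov's theorem, $\phi$ has a second order expansion at almost every $m$, with Hessian $P(m)\ge0$. At such points (5.1) holds with $p=\nabla\phi(m)$ and $P=P(m)+\eta I$, for every $\eta>0$.

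(1) Here $\mathcal K=\{A_*\}$, so $A_*m=\nabla\phi(m)$ a.e. Hence $\phi(m)=\frac12m^{\rm T}A_*m$ and $A_*\ge0$. Since $Q(A_*,A_*+\eta I)\to0$ as $\eta\to0$, we get $\hat H(M)\le H(M+A_*)\le\lambda$.

(2) If $d=1$, then $\phi(m)=\frac c2m^2$ for $m>0$, with $c\ge0$. At $m=1$, (5.2) forces $A=c$, and we conclude as in (1).

(3) By compactness, lower semicontinuity and the monotonicity of $Q$, for a.e. $m$ one matrix $A(m)\in\mathcal K$ satisfies (5.2) with $P=P(m)+\eta I$ for all $\eta>0$. We select it measurably and homogeneous of degree $0$. Fix $\zeta>0$ and put
$$
\phi_1=\phi+\tfrac\zeta2|m|^2,\qquad A_1=A+\zeta I,\qquad P_1=P+\zeta I .
$$
Then $A_1(m)m=\nabla\phi_1(m)$. By the subadditivity of $Q$,
$$
H(M+A(m))+Q(A_1(m),P_1(m))\le\lambda\qquad\text{for a.e. }m.\tag{5.6}
$$

Let $\nu$ be a probability measure on $\mathbb R^{d\times d}$ with a smooth density supported in $\{|S-I|\le\varepsilon\}$. Define
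$$
\phi_2(m)=\int\phi_1(Sm)\,\nu(dS),\qquad A_2(m)=\int S^{\rm T}A_1(Sm)S\,\nu(dS).
$$
For $m\ne0$ the law of $Sm$ has a density, so null sets play no role. Near $m_0\ne0$, write $m=S_mm_0$ with $S_m$ invertible and smooth in $m$. The substitution $S'=SS_m$ then shows that $\phi_2$ and $A_2$ are smooth.

Clearly $A_2(m)m=\nabla\phi_2(m)$. Fatou's lemma, applied to second differences, gives
$$
\nabla^2\phi_2(m)\ge\int S^{\rm T}P_1(Sm)S\,\nu(dS)>0 .
$$
So $(\phi_2,A_2)$ is a corrector. Since $A_1$ is bounded and $P_1\ge\zeta I$,
$$
Q(S^{\rm T}A_1S,S^{\rm T}P_1S)=\tfrac12\operatorname{tr}\big(S^{\rm T}(A_1P_1^{-1}A_1-A_1)S\big)=Q(A_1,P_1)+O(\varepsilon).
$$
Moreover, for small $\varepsilon$ we have $A_2(m)=\int A(Sm)\,\nu(dS)+\beta$ with $0\le\beta\le2\zeta I$. By Assumption 3.1, Jensen's inequality for $H$ and $Q$, and (5.6), the cost of $(\phi_2,A_2)$ is at most $\lambda+Ld\zeta+O(\varepsilon)$. Letting $\varepsilon\to0$ and then $\zeta\to0$ gives $\Lambda(M)\le\lambda$. ∎

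## 6. Proof of the duality result

Assumption 3.1 is in force, and we treat both classes of controls together. We write $\mathcal V^\circ_h$ for the value with horizon $h$. If $H$ does not depend on $(t,\omega)$, then scaling and Theorem 4.1(1) give
$$
\mathcal V_h^\circ\big(p\cdot B_h+\tfrac12B_h^{\rm T}MB_h\big)=hH^\circ(M).\tag{6.1}
$$

**Lemma 6.1.** *Let $\chi$ be smooth and convex, with bounded derivatives of orders $2$ to $4$. Let $\tau$ be a stopping time with values in $[s,s+h]\subset[0,T]$. For every $\mathcal F_T$-measurable $\zeta$,*
$$
\mathcal V_T^\circ\big(\zeta+\chi(B_\tau-B_s)\big)\le\mathcal V_T^\circ(\zeta)+\mathbb E\chi(\sqrt L\,B_h).
$$

*Proof.* Let $q(t,x)=\mathbb E\chi(x+\sqrt L\,B_{s+h-t})$. This function is convex in $x$, satisfies $q\ge\chi$, and solves $\partial_tq+\frac L2\Delta q=0$. The control $Z'_t=\nabla q(t,B_t-B_s)\mathbf 1_{[s,\tau)}(t)$ is regular, with gamma $\Gamma'\ge0$. By Assumption 3.1, adding $Z'$ to an admissible control preserves admissibility and increases $Y_T$ by at least
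$$
\int Z'\circ dB-\tfrac L2\int\operatorname{tr}\Gamma'\,dt=q(\tau,B_\tau-B_s)-q(s,0).\qquad∎
$$

Quadratic $\chi$ gives $H^\circ(M)\le H^\circ(M+\beta)\le H^\circ(M)+\frac L2\operatorname{tr}\beta$ for $\beta\ge0$. Also $H^\circ(0)\le H(0)<\infty$, and $H^\circ$ inherits the modulus $\varpi$ in $(t,\omega)$. Finally, $\mathcal V^\circ(\xi)$ differs from $H^\circ_0(0,0)$ by at most $\|\xi\|_\infty+\sup\varpi$. This proves the alternative in Theorem 4.2. From now on $H^\circ$ is finite.

For $\delta>0$, let $\chi_\delta$ be a mollification of $4((|x|-\delta/2)^+)^2$ by a symmetric kernel of radius $\delta/4$. It vanishes near $0$ and dominates $|x|^2$ on $\{|x|\ge\delta\}$. In particular, $\mathbb E\chi_\delta(\sqrt L\,B_h)=o(h)$.

Divide $[0,T]$ into $n$ equal intervals. Let $\Omega_{n,\delta}$ be the event that, on each of them, $B$ stays at distance less than $\delta$ from its value at the left endpoint. Apply Lemma 6.1 to a multiple of $\chi_\delta$ and the exit time in each interval. For every constant $K\ge0$ we obtain
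$$
\mathcal V_T^\circ\big(\zeta+K\mathbf 1_{\Omega_{n,\delta}^c}\big)\le\mathcal V^\circ_T(\zeta)+o(1)\qquad\text{as }n\to\infty,\tag{6.2}
$$
where the error depends only on $K$, $\delta$ and $L$.

Let $U_s(\omega)$ be the value of the problem on $[s,1]$, given the path $\omega$ on $[0,s]$. It is bounded and has modulus $2\varpi$ in $\omega$.

**Lemma 6.2.** *We have $\mathcal V^\circ(\xi)=\mathcal V^\circ_s(U_s)$.*

*Proof.* If $Y_1\ge\xi$ a.s., conditioning on $\mathcal F_s$ gives $Y_s\ge U_s$ a.s. This proves one inequality.

For the other, take $T=s$ in the definition of $\Omega_{n,\delta}$. This event is a finite union of disjoint $\mathcal F_s$-measurable sets of diameter at most $3\delta$ on $[0,s]$. On each of them, continue after $s$ with a $\delta$-optimal control for one of its points. This reaches the target from the capital $U_s+\delta+4\varpi(3\delta)$. On $\Omega_{n,\delta}^c$ continue with $Z=0$, which requires at most $U_s+K$ for a constant $K$. Now use (6.2), and let $n\to\infty$ and then $\delta\to0$. ∎

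Neither lemma uses continuity of $H$ in $t$, only the bound $|H_t(\omega,\gamma)-H_0(0,\gamma)|\le\sup\varpi$ on the common domain.

*Proof of Theorem 4.2.* **Step 1. The Markov case.** Let $H$ be independent of $(t,\omega)$. For bounded uniformly continuous $g$, set $\mathcal T_hg(x)=\mathcal V^\circ_h(g(x+B_h))$. These operators are monotone and commute with translations and with the addition of constants. By Lemma 6.2 they form a semigroup.

For $\varphi\in C_b^3$, the remainder in the second order Taylor expansion of $\varphi(x+z)$ is at most $C(\delta|z|^2+\chi_\delta(z))$ in absolute value. Applying Lemma 6.1 in both directions and using (6.1), we get
$$
\mathcal T_h\varphi=\varphi+hH^\circ(\nabla^2\varphi)+o(h),\tag{6.3}
$$
uniformly in $x$ and on bounded subsets of $C_b^3$.

It follows that $u(t,x)=\mathcal T_{1-t}g(x)$ is bounded and uniformly continuous. Suppose that $\varphi\in C_b^\infty$ touches $u$ from above at $(t,x)$, with $t<1$. Then $\varphi(t,x)\le\mathcal T_h\varphi(t+h,\cdot)(x)$, and (6.3) gives $\partial_t\varphi+H^\circ(\nabla^2\varphi)\ge0$ at $(t,x)$. The reverse inequality for test functions from below follows in the same way. So $u$ is the solution of (3.2).

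**Step 2. Path-dependent data.** Let $\xi^n(\omega)=\xi(\omega^n)$, and let $H^n_t(\omega,\cdot)=H_{t_i}(\omega^n,\cdot)$ for $t\in[t_i,t_{i+1})$. By Lemma 6.2, Step 1 and backward induction, the value for the data $(H^n,\xi^n)$ is $\mathcal E_n^{H^\circ}(\xi)$.

The two problems have the same admissible controls, and for each of them
$$
|\xi-\xi^n|+\int_0^1|H_t(\Gamma_t)-H^n_t(\Gamma_t)|\,dt\le2\varpi(2\delta+1/n)+K\mathbf 1_{\Omega^c_{n,\delta}},
$$
with $K$ independent of $n$ and of the control. Applying (6.2) to both problems gives $\mathcal E_n^{H^\circ}(\xi)\to\mathcal V^\circ(\xi)$.

**Step 3. The dual problem.** Let $H^\circ$ be convex. Its conjugate is finite only where $0\le a\le LI$, and it has modulus $\varpi$ in $(t,\omega)$.

The dual value satisfies the classical dynamic programming principle. One inequality follows by conditioning, and the other by pasting nearly optimal controls over a countable partition of the path space into small sets. By Itô's formula and the bound on $a$, the Markov dual value also satisfies (6.3). Step 1 therefore applies to it, and the dual value for the discretized data is again $\mathcal E_n^{H^\circ}(\xi)$.

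Finally, $\mathbb P_0(X^a\notin\Omega_{n,\delta})\le C/(n\delta^4)$, uniformly in $a$. Hence $\mathcal E_n^{H^\circ}(\xi)\to v_{H^\circ}(\xi)$. ∎

## 7. Extension

We now remove the growth condition in the convex Markov case. This covers two-sided gamma constraints and quadratic liquidity costs.

**Theorem 7.1.** *Let $H:\mathbb S^d\to(-\infty,\infty]$ be convex, lower semicontinuous and finite near $0$. For every bounded uniformly continuous $g$,*
$$
\mathcal V(g(B_1))=v_\Lambda(g(B_1)).
$$
*If $d=1$, this equals $v_H(g(B_1))$.*

*Proof.* Correctors form a convex cone, so $\Lambda$ is convex. Adding $(\frac12m^{\rm T}\beta m,\beta)$ to a corrector shows that $\Lambda$ is nondecreasing. There are $c_0,C_0>0$ such that $H\le C_0$ and $\Lambda\le C_0$ on $\{|M|\le c_0\}$. If $d=1$, then $\Lambda(M)=\inf_{\gamma>M}H(\gamma)$, which gives the last assertion.

If $\Lambda(0)=-\infty$, both sides equal $-\infty$ by Theorem 4.1(2). Otherwise $\Lambda$ is proper. Put $\bar F=\Lambda^*$, and let $\Lambda_0=\bar F^*$ be the lower semicontinuous envelope of $\Lambda$. Then $\bar F(a)\ge\frac{c_0}2\operatorname{tr}a-C_0$.

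**Step 1. Lower bound.** Suppose that a control with $|\Gamma|\le N$ reaches the target from $y$. For $L>1$, let
$$
H^L(\gamma)=\inf\big\{H(\gamma')+\tfrac L2\operatorname{tr}(\gamma-\gamma'):\ |\gamma'|\le N,\ \gamma'\le\gamma\big\}.
$$
This generator is convex and lower semicontinuous, satisfies Assumption 3.1, and has $H^L(\Gamma)\le H(\Gamma)$. Let $\Lambda^L$ be given by (3.1) for $H^L$. By Corollary 4.3, $y\ge v_{\Lambda^L}(g(B_1))$.

We claim that $\sup_L\Lambda^L\ge\Lambda_0$. Let $\lambda>\sup_L\Lambda^L(M)$, and take a corrector for $H^L$ with cost below $\lambda$. At each $m$ we can write $M+A=\gamma'+\beta$ with $|\gamma'|\le N$, $\beta\ge0$ and
$$
H(\gamma')+\tfrac L2\operatorname{tr}\beta+Q(A,\nabla^2\phi)\le\lambda .
$$
Since $Q\ge-\frac12\operatorname{tr}A$, we get $(L-1)\operatorname{tr}\beta\le C$. So, given $\eta\in(0,1)$, we have $|\beta|\le c_0\eta$ for large $L$. By convexity,
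$$
H\big((1-\eta)(M+A)\big)\le(1-\eta)H(\gamma')+C_0\eta .
$$
The corrector $(1-\eta)(\phi,A)$ then gives $\Lambda((1-\eta)M)\le(1-\eta)\lambda+C_0\eta$. Letting $\eta\to0$ proves the claim.

The conjugates $(\Lambda^L)^*$ decrease in $L$. By the claim, the lower semicontinuous envelope of their limit is at most $\bar F$. Thus every $a$ with $\bar F(a)<\infty$ is a limit of matrices $a_j\ge0$ with $\limsup_j(\Lambda^{L_j})^*(a_j)\le\bar F(a)$, for some $L_j\to\infty$. Hence $y$ dominates the dual payoff of every process $a$ with finitely many values. For general $a$ with finite cost, approximate $(a,\bar F(a))$ in $L^1(dt\times\mathbb P_0)$ by simple processes with values in the graph of $\bar F$. This gives $y\ge v_\Lambda(g(B_1))$.

**Step 2. A smooth supersolution.** Let $v(T,x)$ be the dual value with horizon $T$ and starting point $x$. It has the modulus of $g$ in $x$. By scaling,
$$
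v(T,x)=\sup_a\mathbb E\Big[g(x+\sqrt T\,X_1^a)-T\int_0^1\bar F(a_t)\,dt\Big].
$$
Nearly optimal $a$ have $\mathbb E|X_1^a|^2$ and $\mathbb E\int_0^1|\bar F(a_t)|dt$ bounded, locally uniformly in $T>0$. So $v$ is continuous for $T>0$. A constant control shows that $v(T,\cdot)\ge g-o(1)$ as $T\to0$. Pasting controls gives, for constant $a$,
$$
v(T+h,x)\ge\mathbb E\,v(T,x+a^{1/2}B_h)-h\bar F(a).
$$

Let $\psi(t,x)$ be the average of $v(1-t+s,x+z)$ against a smooth kernel supported in $\{0<s<\varepsilon,\ |z|<\varepsilon\}$. It has bounded derivatives and inherits the last inequality. Therefore
$$
\partial_t\psi+\Lambda_0(\nabla^2\psi)\le0 .
$$
As $\varepsilon\to0$, we have $\psi(1,\cdot)\ge g-o(1)$ and $\psi(0,0)\to v(1,0)$.

**Step 3. Upper bound.** Fix $\eta\in(0,1)$ and put $\psi_\eta=(1-\eta)\psi$. The matrix $\nabla^2\psi_\eta+\frac{c_0\eta}2I$ is interior to the domain of $\Lambda$, and by convexity $\Lambda\le-\partial_t\psi_\eta+C_0\eta$ there. The same is true at limit points of $(\partial_t\psi_\eta,\nabla^2\psi_\eta)$. By compactness, there are finitely many matrices $M_i$, with correctors of cost at most $\lambda_i$, such that each $(t,x)$ admits an index $i$ with
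$$
M_i\ge\nabla^2\psi_\eta(t,x)+\tfrac{c_0\eta}4I,\qquad\lambda_i\le-\partial_t\psi_\eta(t,x)+(C_0+1)\eta .
$$

Let $\tau_0=0$ and $\tau_{j+1}=1\wedge(\tau_j+\delta)\wedge\inf\{t\ge\tau_j:|B_t-B_{\tau_j}|=\delta\}$. Fix an integer $J$. For $j<J$, choose $i$ for the point $(\tau_j,B_{\tau_j})$, and on $[\tau_j,\tau_{j+1})$ use
$$
Z=\nabla\psi_\eta(\tau_j,B_{\tau_j})+M_i(B-B_{\tau_j})+D .
$$
Here $D$ is the process of Proposition 5.1, started at $\tau_j$ with tolerance $\eta/J$. After $\tau_J$ use $Z=0$. This is an admissible control.

For $\delta$ small, independently of $J$, Taylor's formula shows that $Y-\psi_\eta(\cdot,B)$ increases over step $j$ by at least
$$
\tfrac{c_0\eta}{16}|B_{\tau_{j+1}}-B_{\tau_j}|^2-(C_0+2)\eta\,(\tau_{j+1}-\tau_j)-\eta/J .
$$
Start from $y=\psi_\eta(0,0)+(C_0+3)\eta$. On $\{\tau_J=1\}$ we get $Y_1\ge\psi_\eta(1,B_1)$. On $\{\tau_J<1\}$, at least $J-1/\delta$ steps end with a displacement of size $\delta$. For $J$ large, the accumulated surplus then gives $Y_1\ge\|g\|_\infty$. Letting $\eta\to0$ and $\varepsilon\to0$, we conclude that $\mathcal V(g(B_1))\le v(1,0)$. ∎
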